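\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{\bf Pareto Optimal Many-to-Many Matchings with Ties:\\
Almost-Linear Time, Truthfulness and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the allocation of courses to applicants who have quotas, preference
lists with ties, and lexicographic preferences over sets of courses.
Cechl\'arov\'a et al.\ showed that the Pareto optimal matchings (POMs) of such a
market are the outcomes of the \emph{Generalized Serial Dictatorship Mechanism
with Ties (GSDT)}, and ran the mechanism in $O(L^2)$ time, where $L$ is the total
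length of the lists. We run it deterministically in $L^{1+o(1)}$ time, for every
priority ordering. We also answer the three questions they left open. We determine
exactly which priority orderings are truthful, for any given quotas. We prove that
randomized GSDT finds a matching of expected size at least $1-1/\eu$ times the
maximum, both for a uniformly random ordering and for a random truthful ordering
in which each applicant takes her turns consecutively. No truthful mechanism
guarantees a larger constant. The size guarantee and the characterization of POMs
remain valid when the course quotas are replaced by an arbitrary matroid.
\end{abstract}

\noindent
{\bf Keywords:} Pareto optimality, course allocation, serial dictatorship,
almost-linear time, truthfulness, matroids

\section{Introduction}
In the \emph{Course Allocation problem} (CA), seats in courses are to be divided
among applicants. Every applicant ranks the courses she is willing to take,
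possibly with ties, and compares sets of courses lexicographically. Applicants and
courses have quotas, and only applicants have preferences. A matching is a
\emph{Pareto optimal matching} (POM) if no applicant can be made better off
without harming another. We ask how fast a POM can be found by a truthful
mechanism, and how large that POM can be.

When all quotas equal one, CA is the \emph{House Allocation problem} (HA). For
strict lists its POMs are the outcomes of serial dictatorship \cite{ACMM}, a
mechanism that Svensson \cite{Sve} extended to ties. Krysta et al.\ \cite{KMRZ}
implemented the extension in $O(n_1^2\ell+L)$ time, where $n_1$ is the number of
applicants, $\ell$ the length of the longest tie and $L$ the total length of the
lists. They also showed that a random order of the applicants achieves, in
expectation, a fraction $1-1/\eu$ of the maximum size, and they extended this to
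weighted applicants. For applicants with quota one, matroid constraints were
studied by Krysta and Zhang \cite{KZ} with regard to size, and by Imamura and
Kawase \cite{IK} with regard to obtaining all POMs.

The many-to-many problem was treated for strict lists in \cite{CEFMMP}, and with
ties by Cechl\'arov\'a et al.\ \cite{CEF}. Their \emph{Generalized Serial
Dictatorship Mechanism with Ties} (GSDT) follows a priority ordering in which each
applicant has as many turns as her quota, and gives out one course per turn. They
proved that GSDT runs in $O(L^2)$ time, that its outcomes are exactly the POMs,
and that it is truthful if the turns of each applicant are consecutive. They also
proved that no universally truthful mechanism produces all POMs. They asked for
the expected size of the matching under randomized GSDT, for a characterization of
the truthful orderings, and for the expected size when one randomizes over
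truthful orderings.

The recent almost-linear time flow algorithms do not directly improve the bound
$O(L^2)$. The natural encoding of GSDT as a minimum-cost flow problem has
exponentially large costs. Run turn by turn, GSDT asks up to $2L$ flow feasibility
questions, each depending on the earlier answers, with positive and negative
answers interleaved. The dynamic threshold algorithms of \cite{CKLMP,BCK} detect
only the first change of answer. For the related task of maintaining a maximum
bipartite matching under vertex arrivals, Bosek et al.\ \cite{BLSZ} obtain total
time $O(m\sqrt n)$ on graphs with $n$ vertices and $m$ edges.

\paragraph{Our contribution.}
Our main result is that GSDT can be run deterministically in $L^{1+o(1)}$ time for
every priority ordering (Theorem~\ref{thm:fast}). This is optimal up to the factor
$L^{o(1)}$, and to our knowledge it is new even for HA. The algorithm keeps no
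matching until the end. It keeps prices that nearly minimize a barrier function,
and it answers each question exactly by reading one price. Granting a course can
only lower the barrier function, and this bounds the total work. The prices are
updated with the min-ratio cut data structure and the descent method of van den
Brand et al.\ \cite{BCK}. Li \cite{Li} and Li and Wice \cite{LW} have used the
same data structure for maximum flow. What we add is a formulation in which all
the questions are answered during a single descent.

We then answer the questions of \cite{CEF}. Let $q^*$ be the smallest course
quota. An ordering is truthful if and only if the first $q^*$ applicants to appear
finish before anyone else starts, and every later applicant has consecutive turns
(Theorem~\ref{thm:truth}). For unit course quotas and strict lists, the
manipulability of interleaved turns was known; see Hosseini and Larson \cite{HL}.
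Next, both randomized versions of GSDT achieve the fraction $1-1/\eu$, even with
weighted applicants (Theorem~\ref{thm:size}). This carries the guarantee of
\cite{KMRZ} from HA to arbitrary quotas.

These two proofs view a turn of GSDT as a principal truncation of a matroid. As a
result the size guarantee, and the theorem of \cite{CEF} that GSDT yields exactly
the POMs, hold under any matroid constraint on the applicant--course pairs
(Theorem~\ref{thm:char}). We also extend the impossibility theorem of \cite{CEF}
to mechanisms that are truthful only in expectation (Theorem~\ref{thm:imp}).

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls GSDT. Section~\ref{sec:char}
develops the matroid description and characterizes POMs. The fast algorithm is in
Section~\ref{sec:fast}, which depends only on Section~\ref{sec:prelim}.
Sections~\ref{sec:truth} and~\ref{sec:size} deal with truthfulness and size, and
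Section~\ref{sec:future} lists open problems.

\section{Preliminary definitions and notation}\label{sec:prelim}
An instance of CA has a set $A$ of applicants with quotas $b(a)\ge0$ and a set $C$
of courses with quotas $q(c)\ge1$. Nobody can take a course twice, so we assume
$b(a)\le|C|$. The list of an applicant is a possibly empty sequence of disjoint
nonempty sets of courses, her \emph{ties}, from best to worst. We identify the
$t$-th tie of $a$ with the set $E_{a,t}$ of pairs $(a,c)$ such that $c$ is in that
tie. Put $E_a=\bigcup_tE_{a,t}$, $E=\bigcup_aE_a$ and $L=|E|$.

A set of pairs is \emph{independent} if each course $c$ occurs in at most $q(c)$
of them. A \emph{matching} is an independent set $\mu\subseteq E$ with
$|\mu\cap E_a|\le b(a)$ for all $a$. In the more general problem \emph{CA-M},
independence refers to an arbitrary given matroid on $A\times C$. This covers, for
example, joint quotas on nested groups of courses.

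Let $\chi_a(\mu)=(|\mu\cap E_{a,1}|,|\mu\cap E_{a,2}|,\dots)$. Applicant $a$
prefers $\mu'$ to $\mu$ if $\chi_a(\mu')>_{lex}\chi_a(\mu)$. As in \cite{CEF},
courses outside her list do not count. A matching $\mu'$ \emph{dominates} $\mu$ if
someone prefers $\mu'$ and nobody prefers $\mu$. A POM is an undominated matching.

A \emph{demand} $d$ assigns a nonnegative integer $d(a,t)$ to each tie. A set
$\nu\subseteq E$ has demand $d_\nu(a,t)=|\nu\cap E_{a,t}|$. It \emph{realizes} $d$
if it is independent and $d_\nu=d$. Every demand below a realizable demand is
realizable. We write $\one_x$ for the unit vector of an index $x$, and $\one_S$
for the indicator vector of a set $S$.

A \emph{priority ordering} is a sequence $\Sigma=(a^1,\dots,a^B)$ containing each
$a$ exactly $b(a)$ times. GSDT starts from $d^0=0$. In \emph{stage} $i$, applicant
$a=a^i$ \emph{selects} the smallest $t$ for which $d^{i-1}+\one_{(a,t)}$ is
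realizable, and this vector becomes $d^i$. If there is no such $t$, the stage
\emph{fails} and $d^i=d^{i-1}$. The output is any realization of $d^B$. By
\cite[Lemma~5]{CEF}, the augmenting path searches in \cite{CEF} perform exactly
these realizability tests. All applicants are indifferent among the realizations
of $d^B$, and our results on truthfulness and size hold however one is chosen.

A deterministic mechanism is \emph{truthful} if no applicant ever prefers the
outcome of a false list to the outcome of her true list, the other lists being
fixed. A lottery over such mechanisms is \emph{universally truthful}. Adapting a
notion of Chakrabarty and Swamy \cite{CS}, we call a randomized mechanism
\emph{lex-truthful} if a false list never makes the expectation of $\chi_a$
lexicographically larger, where $\chi_a$ refers to the true list. Universal
truthfulness implies lex-truthfulness, because the lexicographically nonnegative
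vectors form a convex cone.

\section{Characterizing Pareto optimal matchings under matroid
constraints}\label{sec:char}
This section concerns CA-M. In a matroid with rank function $r$, a set $X$
\emph{spans} $F$ if $r(X\cup F)=r(X)$. If $r(F)>0$, then
\begin{equation}\label{eq:trunc}
X\mapsto\min\{r(X),\,r(X\cup F)-1\}
\end{equation}
is again the rank function of a matroid, the \emph{principal truncation} by $F$
\cite[Chapter~7]{Oxl}. The rank of each set that spans $F$ drops by one, and all
other ranks are unchanged.

For a realizable demand $d$, let $R_d$ be the family of sets $X\subseteq E$ for
which some realization $\nu$ of $d$ is disjoint from $X$ and has $\nu\cup X$
independent.

\begin{lemma}\label{lem:res}
$R_d$ is the family of independent sets of a matroid. The demand $d+\one_{(a,t)}$
is realizable if and only if $E_{a,t}$ has positive rank in $R_d$. In that case
$R_{d+\one_{(a,t)}}$ is the principal truncation of $R_d$ by $E_{a,t}$.
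\end{lemma}
\begin{proof}
We use induction on $\sum d(a,t)$. The family $R_0$ is the given matroid
restricted to $E$. Suppose that $R_d$ is a matroid with rank function $r$, and put
$F=E_{a,t}$. The realizations of $d+\one_{(a,t)}$ are the independent sets $\nu+f$
with $\nu$ realizing $d$ and $f\in F\setminus\nu$. One exists exactly when
$r(F)>0$. Moreover, $X\in R_{d+\one_{(a,t)}}$ if and only if $X+f\in R_d$ for some
$f\in F\setminus X$. This says that $r(X)=|X|$ and $r(X\cup F)>|X|$, which is
independence for the rank function (\ref{eq:trunc}).
\end{proof}

For a matroid $R$ on $E$, let $T_aR$ be its principal truncation by the best tie
of $a$ that has positive rank. If there is no such tie, let $T_aR=R$. By
Lemma~\ref{lem:res}, the \emph{residual matroids} $R^i=R_{d^i}$ of GSDT satisfy
$R^i=T_{a^i}R^{i-1}$.

A matroid $R'$ is a \emph{quotient} of $R$, written $R'\le R$, if whenever a set
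spans an element in $R$, it does so in $R'$. This relation is transitive, and it
implies that no set has larger rank in $R'$ than in $R$. The next lemma will be
used in Section~\ref{sec:size}.

\begin{lemma}\label{lem:mono}
We have $T_aR\le R$. If $R'\le R$, then $T_aR'\le T_aR$.
\end{lemma}
\begin{proof}
If $X$ spans $e$ in $R$, then adding $e$ to $X$ changes neither term of
(\ref{eq:trunc}). This proves the first claim.

For the second, let $X$ span $e$ in $T_aR$. If $X$ spans $e$ in $R$, then it does
so in $R'$ and hence in $T_aR'$. Otherwise $T_aR$ is the truncation of $R$ by a
tie $F$, and in $R$ the set $X+e$ spans $F$ while $X$ does not. By the exchange
property, $X\cup F$ spans $e$ in $R$. Thus in $R'$, too, $X+e$ spans $F$ and
$X\cup F$ spans $e$.

If $X$ spans $F$ in $R'$, it therefore spans $e$ in $R'$, and hence in $T_aR'$. If
not, $F$ has positive rank in $R'$. The better ties of $a$ have rank zero in $R$
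and so in $R'$. Hence $T_aR'$ is the truncation of $R'$ by the same tie $F$. It
lowers the rank of $X+e$ but not that of $X$, so $X$ spans $e$ in $T_aR'$.
\end{proof}

For CA, the following statement is \cite[Theorems~7 and~10]{CEF}.

\begin{theorem}\label{thm:char}
A matching $\mu$ in an instance of CA-M is a POM if and only if GSDT ends with
$d^B=d_\mu$ for some priority ordering.
\end{theorem}
\begin{proof}
Suppose that $d^B=d_\mu$. If stage $i$ is the $k$-th stage of $a$, let
$\lambda_i(\nu)$ be the tie index of the $k$-th best pair of $a$ in a matching
$\nu$, or $\infty$ if she has fewer than $k$ pairs. An applicant prefers one
matching to another exactly when her subsequence of $\lambda$ is lexicographically
smaller. The indices she selects never decrease, and her failed stages come last.
So $\lambda_i(\mu)$ is the index selected in stage $i$, or $\infty$ if that stage
fails.

Assume that $\mu'$ dominates $\mu$, and take the first $i$ with
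$\lambda_i(\mu')\ne\lambda_i(\mu)$. Since $a^i$ does not prefer $\mu$, we have
$t:=\lambda_i(\mu')<\lambda_i(\mu)$. The pairs of $\mu'$ that correspond to stages
$1,\dots,i$ realize $d^{i-1}+\one_{(a^i,t)}$. This contradicts the rule of stage
$i$, so $\mu$ is a POM.

Conversely, let $\mu$ be a POM. We build the ordering stage by stage. Suppose the
current demand is $d_\nu$ for some $\nu\subsetneq\mu$. The set $Y=\mu\setminus\nu$
is independent in $R=R_{d_\nu}$. We claim that for some $e\in Y$, the tie
containing $e$ is the best tie of its applicant that has positive rank in $R$. We
may then append this applicant to the ordering and replace $\nu$ by $\nu+e$.

If the claim is false, every $e\in Y$ has a non-loop $p(e)$ of $R$ in a strictly
better tie of the same applicant. If some $p(e)$ is not spanned by $Y$, put
$Y'=Y-e+p(e)$. Otherwise let $K(e)$ be the unique minimal subset of $Y$ that spans
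$p(e)$. It is nonempty. Draw an arc from $e$ to every element of $K(e)$, and take
a shortest directed cycle $Z=\{e_1,\dots,e_k\}$, allowing $k=1$. Then
$K(e_j)\cap Z=\{e_{j+1}\}$, with indices modulo $k$. By the exchange property,
$(Y\setminus Z)+p(e_j)$ spans $e_{j+1}$. Hence
$Y'=(Y\setminus Z)\cup\{p(e_1),\dots,p(e_k)\}$ spans $Y$, and it has at most $|Y|$
elements.

In both cases $Y'$ is independent in $R$ and $|Y'|=|Y|$. So there is a realization
$\nu'$ of $d_\nu$, disjoint from $Y'$, such that $\nu'\cup Y'$ is independent. The
demand of $\nu'\cup Y'$ arises from $d_\mu$ by moving one or more units, each to a
better tie of the same applicant. This set is therefore a matching that dominates
$\mu$, a contradiction. The claim follows.

Once $\nu=\mu$, we append the unused turns in any order. They all fail, since
otherwise the output would dominate $\mu$.
\end{proof}

The ordering in this proof is built greedily, and $\mu$ is a POM exactly when the
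construction reaches $\nu=\mu$ and all remaining stages fail. Each realizability
test is a matroid intersection problem, so we obtain the following.

\begin{corollary}
Given an independence oracle, Pareto optimality of a matching in CA-M can be
tested in polynomial time.
\end{corollary}

\section{Constructing Pareto optimal matchings in almost-linear
time}\label{sec:fast}
We return to CA. While reading the input we discard applicants and courses that
occur in no pair of $E$, and all turns of $a$ after the first $|E_a|$. We may thus
assume that the input has size $O(L)$.

Let $H=(V,E)$ be the graph whose vertices are the ties and the courses, and in
which a pair $(a,c)\in E_{a,t}$ is an edge joining $(a,t)$ to $c$. Call
$\kappa\in\mathbb Z^V$ \emph{feasible} if every edge can be assigned to one of its
ends so that each vertex $v$ receives at most $\kappa(v)$ edges. By Hall's
theorem, this holds if and only if every $S\subseteq V$ contains at most
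$\kappa(S)=\sum_{v\in S}\kappa(v)$ edges. For a demand $d$, put
\[
\kappa(a,t)=|E_{a,t}|-d(a,t),\qquad \kappa(c)=\min\{q(c),\deg(c)\}.
\]
Then $d$ is realizable if and only if $\kappa$ is feasible. Indeed, given a
realization, assign its edges to their courses and all other edges to their ties.
Given an assignment, the edges assigned to courses form an independent set with at
least $d(a,t)$ pairs in each tie, and we drop the surplus.

A tie that has been refused once need not be tested again. So GSDT amounts to at
most $2L$ requests of the following form, starting from a feasible $\kappa$:
\emph{given $v$, decide whether $\kappa-\one_v$ is feasible, and if so replace
$\kappa$ by it}.

To answer them we use a digraph $D$ with node set $V\cup E\cup\{o\}$. It has an
arc $(e,v)$ for each end $v$ of each edge $e$, and an arc $(o,v)$ for each
$v\in V$. The number of arcs is $m=2L+|V|\le4L$. Let $\varepsilon$ be the largest
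power of two not exceeding $1/(16m^2)$. Define a vector $\beta$ on the nodes by
\[
\beta_v=\kappa(v)+\varepsilon\quad(v\in V),\qquad \beta_e=-1\quad(e\in E),\qquad
\beta_o=L-\sum_{v\in V}\beta_v.
\]
A \emph{flow} is a nonnegative vector $x$ on the arcs whose net inflow at the
nodes is $\beta$. So each edge sends one unit to its ends, and $x_{(o,v)}$ is the
unused part of the capacity $\kappa(v)+\varepsilon$. For a vector $y$ on the
nodes, the \emph{price} of an arc $j$ is
$s_j=s_j(y)=y_{\mathrm{head}(j)}-y_{\mathrm{tail}(j)}$. All arcs end in $V$, and
$\kappa(v)\le\deg(v)$. Hence every flow satisfies
\begin{equation}\label{eq:flow}
\sum_jx_js_j(y)=\langle\beta,y\rangle\qquad\text{and}\qquad
\sum_jx_j=\sum_{v\in V}\beta_v\le m.
\end{equation}

For $s>0$ put $\varphi(s)=1/s-\ln s$ and $u(s)=-\varphi'(s)=1/s+1/s^2$. The
function $1/u(s)=s^2/(s+1)$ is $1$-Lipschitz and smaller than $s$. For $y$ with
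all prices positive, define the barrier function
\[
\Phi(y)=\langle\beta,y\rangle+\sum_j\varphi(s_j).
\]
Such a vector $y$ is \emph{centered} if some flow $x$ satisfies
$u(s_j)/2\le x_j\le2u(s_j)$ for all $j$. We need two lemmas. The first shows that
a centered vector answers every request.

\begin{lemma}\label{lem:read}
Let $\kappa$ be feasible and $y$ centered. Then $\kappa-\one_v$ is feasible if and
only if $s_{(o,v)}\le6m$.
\end{lemma}
\begin{proof}
Let $x$ witness that $y$ is centered. Then
$x_js_j\le2+2/s_j\le2+2u(s_j)\le2+4x_j$, so (\ref{eq:flow}) gives
$\langle\beta,y\rangle\le6m$. If $\kappa-\one_v$ is feasible, a corresponding
assignment yields a flow $x^*$ with $x^*_{(o,v)}\ge1$. Hence
$s_{(o,v)}\le\sum_jx^*_js_j=\langle\beta,y\rangle\le6m$.

If $\kappa-\one_v$ is infeasible, then Hall's condition and the feasibility of
$\kappa$ give a set $S\ni v$ that contains exactly $\kappa(S)$ edges. These edges
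send $\kappa(S)$ units of $x$ into $S$, whose total inflow is
$\kappa(S)+\varepsilon|S|$. Thus $x_{(o,v)}\le\varepsilon m$, and
\[
1/s_{(o,v)}\le u(s_{(o,v)})\le2\varepsilon m\le1/(8m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:range}
Let $\kappa$ be feasible and all prices positive. Then $\Phi(y)\ge-O(m\log m)$. If
also $\Phi(y)\le2m$, then $s_j$ and $1/s_j$ are at most $m^{O(1)}$ for every $j$.
\end{lemma}
\begin{proof}
Put $\delta=\varepsilon/m$ and take an assignment for $\kappa$. Let every edge
send $1-\delta$ to its assigned end and $\delta$ to its other end. A vertex $v$
receives at most $\kappa(v)+\delta\deg(v)\le\beta_v-\delta$. Supplying the
remainder from $o$ gives a flow with all entries at least $\delta$. By
(\ref{eq:flow}) and the inequality $\ln s\le\delta s/2+\ln(2/\delta)$,
\[
\Phi(y)\ge\sum_j\Bigl(\delta s_j+\frac1{s_j}-\ln s_j\Bigr)
\ge\sum_j\Bigl(\frac{\delta s_j}2+\frac1{s_j}\Bigr)-m\ln\frac2\delta .
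\]
Both claims follow, because $1/\delta=O(m^3)$.
\end{proof}

To keep $y$ centered we use a result of van den Brand et al.\
\cite[Definition~5.2 and Theorem~5.4]{BCK}, restated in \cite[Definition~7 and
Theorem~8]{Li}. For positive arc weights $w$ and a vector $z$ on the nodes, write
$\|z\|_w=\sum_jw_j|s_j(z)|$.

\begin{theorem}[\cite{BCK}]\label{thm:ds}
Consider a connected graph with $O(m)$ arbitrarily oriented arcs and weights
$w_j\in[1/U,U]$, where $U=m^{O(1)}$. Let $g$ and $y$ be vectors on the nodes, where
the entries of $g$ lie in $[-U,U]$ and sum to zero, and let $\gamma>0$. For some
$\alpha=m^{o(1)}$ with $\alpha\ge1$, independent of $\gamma$, a deterministic data
structure maintains numbers $G\le0$ and $W>0$ such that, for an implicitly stored
node set $S$,
\[
\langle g,\one_S\rangle=G,\qquad\|\one_S\|_w\le W,\qquad
\frac GW\le\frac1\alpha\,\min_{z\text{ nonconstant}}
\frac{\langle g,z\rangle}{\|z\|_w}.
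\]
After initialization in time $m^{1+o(1)}$, it supports each of the following in
amortized time $m^{o(1)}$:
\begin{itemize}
\item inserting or deleting an arc, moving an amount from one entry of $g$ to
another, and reading an entry of $y$;
\item $\textsc{Toggle}(\eta)$ for $0<\eta\le1/W$, which adds $\eta\one_S$ to $y$
(up to a constant vector) and reports a set of arcs. This set includes every $j$
for which $w_js_j(y)$ has changed by at least $\gamma$ since $j$ was inserted or
last reported.
\end{itemize}
The first $k$ toggles report at most $m^{o(1)}k/\gamma$ arcs in total.
\end{theorem}

We apply this to $D$, with $\gamma$ the largest power of two not exceeding
$1/(32\alpha)$. We keep $g$ equal to $\beta$ minus the net inflow of $w$, so that
\begin{equation}\label{eq:grad}
\langle g,z\rangle=\langle\beta,z\rangle-\sum_jw_js_j(z)\quad\text{for all }z.
\end{equation}
To \emph{refresh} an arc $j$, we read its price, delete it, reinsert it with a
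weight satisfying $|w_j/u(s_j)-1|\le\gamma$, and adjust $g$ at its two ends. This
takes $O(1)$ operations. Algorithm~\ref{alg} gives the full procedure.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{an instance of CA and a priority ordering $\Sigma$}
$d:=0$; $y:=\one_V$; $w_j:=2$ for all arcs $j$; $t_a:=1$ for all $a\in A$\;
compute $\kappa$, $\beta$, $g$ and initialize the data structure\;
\For{$i=1,\dots,B$}{
  \While{$G/W\le-1/(4\alpha)$}{
    let $\eta$ be the power of two with $\gamma/2<\eta W\le\gamma$\;
    call $\textsc{Toggle}(\eta)$ and refresh every reported arc\;
  }
  $a:=a^i$\;
  \While{$(a,t_a)\in V$ {\bf and} $s_{(o,(a,t_a))}>6m$}{$t_a:=t_a+1$\;}
  \If{$v:=(a,t_a)\in V$}{
    $d:=d+\one_v$; $\kappa:=\kappa-\one_v$\;
    in both $\beta$ and $g$, move one unit from $v$ to $o$\;
  }
}
\Return a realization of $d$, found by one maximum flow computation\;
\caption{GSDT in almost-linear time}\label{alg}
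\end{algorithm}

\begin{theorem}\label{thm:fast}
For every instance of CA and every priority ordering, Algorithm~\ref{alg} computes
an outcome of GSDT, and hence a POM, deterministically in time $L^{1+o(1)}$.
\end{theorem}
\begin{proof}
We show that the following invariant holds whenever the condition of the first
`while' loop is tested: $\kappa$ is feasible, all prices are positive,
$\Phi(y)\le2m$, and
\begin{equation}\label{eq:inv}
|w_j/u(s_j)-1|\le2\gamma\quad\text{for every arc }j.
\end{equation}
Initially all prices equal $1$, all weights equal $u(1)$, and
$\Phi(y)=\sum_{v\in V}\beta_v+m\le2m$.

\medskip\noindent
\textbf{The effect of a toggle.} The price of $j$ changes by
$\Delta_j=\eta s_j(\one_S)$, and $\sum_jw_j|\Delta_j|\le\eta W\le\gamma$. By
(\ref{eq:inv}) we have $|\Delta_j|\le\gamma/w_j<1/u(s_j)<s_j$, so prices stay
positive. Let $s$ lie between $s_j$ and $s_j+\Delta_j$. Since $1/u$ is
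$1$-Lipschitz, $|w_j/u(s)-1|\le3\gamma$. As $\gamma\le1/32$, this gives
$|u(s)-w_j|\le4\gamma w_j$. By the mean value theorem,
\[
\varphi(s_j+\Delta_j)-\varphi(s_j)\le-w_j\Delta_j+4\gamma w_j|\Delta_j|.
\]
Summing over $j$ and using (\ref{eq:grad}), we see that the change in $\Phi$ is at
most
\begin{equation}\label{eq:drop}
\eta G+4\gamma\eta W\le\eta W\Bigl(-\frac1{4\alpha}+\frac1{8\alpha}\Bigr)
\le-\frac{\gamma}{16\alpha}.
\end{equation}
Reported arcs satisfy (\ref{eq:inv}) once they are refreshed. An unreported arc
had $|w_j/u(s_j)-1|\le\gamma$ when it was last inserted, and its price has since
moved by less than $\gamma/w_j$. By the Lipschitz property it satisfies
(\ref{eq:inv}) as well.

\medskip\noindent
\textbf{Leaving the first loop.} At this point $G/W>-1/(4\alpha)$. Applying
Theorem~\ref{thm:ds} to $z$ and $-z$ gives $|\langle g,z\rangle|\le\|z\|_w/4$ for
every $z$. For indicator vectors $z$, these are the cut conditions for routing $g$
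in the undirected network with capacities $w_j/4$. By the max-flow min-cut
theorem, there is a real vector $h$ on the arcs with net inflow $g$ and
$|h_j|\le w_j/4$. Then $x=w+h$ has net inflow $\beta$, and (\ref{eq:inv}) gives
$u(s_j)/2\le x_j\le2u(s_j)$. So $y$ is centered. The algorithm never computes $x$.

\medskip\noindent
\textbf{Serving the applicant.} By Lemma~\ref{lem:read}, the second loop skips
exactly those ties that GSDT refuses. Ties skipped in earlier stages would still
be refused, since $d$ has only grown. Thus $d=d^i$ after stage $i$, and $\kappa$
stays feasible. The update of $\beta$ lowers $\Phi(y)$ by $y_v-y_o=s_{(o,v)}>0$.
It preserves (\ref{eq:grad}) and changes neither prices nor weights. The invariant
is therefore maintained.

\medskip\noindent
\textbf{Running time.} The value of $\Phi$ starts at no more than $2m$, never
increases, and stays above $-O(m\log m)$ by Lemma~\ref{lem:range}. By
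(\ref{eq:drop}), there are $O(\alpha^2m\log m)=m^{1+o(1)}$ toggles over all stages
together. They cause $m^{1+o(1)}$ refreshes, and the requests take $O(L)$ further
operations.

By Lemma~\ref{lem:range} and (\ref{eq:inv}), the weights and $g$ stay in the range
required by Theorem~\ref{thm:ds}. At a toggle we have
$\min_jw_j\le W\le4\alpha|G|$, so $\eta$ and $1/\eta$ are polynomially bounded.
Hence all numbers passed to the data structure can be taken to be dyadic with
$O(\log m)$ bits.

Finally, a realization of $d$ is given by an integral maximum flow in the network
with capacity $d(a,t)$ from the source to each tie, capacity $1$ on each pair, and
capacity $\kappa(c)$ from each course to the sink. Such a flow can be found
deterministically in time $L^{1+o(1)}$ \cite{BCK23}.
\end{proof}

\section{Truthfulness of priority orderings and of randomized
mechanisms}\label{sec:truth}
Fix $A$, $C$, $b$ and $q$, and let $q^*=\min_cq(c)$. Stage $j$ \emph{interrupts}
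an applicant $a\ne a^j$ if $a$ has a stage before $j$ and a stage after $j$. Let
$n(j)$ be the number of distinct applicants among $a^1,\dots,a^j$. By
\cite[Theorem~11]{CEF}, an ordering with no interruptions is truthful. The exact
condition is as follows.

\begin{theorem}\label{thm:truth}
GSDT is truthful given $\Sigma$ if and only if $n(j)\le q^*$ for every stage $j$
that interrupts an applicant. If this condition fails, then an applicant can gain
by reordering her list at a profile with strict preferences.
\end{theorem}
\begin{proof}
Suppose first that $a$ gains by a false list at some profile. Let $d^i$ and $R^i$
refer to the run with her true list, let $r^i$ be the rank function of $R^i$, and
let $f$ be her first stage. The demand $d^{f-1}$ does not depend on her list. Let
$Z\subseteq E_a$ be the set of truly acceptable pairs that she obtains by lying.
The outcome of the lie contains $Z$ together with a realization of $d^{f-1}$.

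Consider a second run with her true list, consisting of the first $f-1$ stages of
$\Sigma$ followed by $b(a)$ stages of $a$. By Theorem~\ref{thm:char}, its outcome
is a POM when the quotas of the others are reduced to their numbers of stages. The
others receive $d^{f-1}$, so $a$ does not prefer $Z$ to this outcome. She does
prefer $Z$ to her truthful outcome under $\Sigma$. Hence her selections in the two
truthful runs differ.

Both the tie that $a$ selects in a matroid $R$ and the restriction of $T_aR$ to
$E_a$ depend only on the restriction of $R$ to $E_a$. Therefore some stage $j$
that interrupts $a$ changes this restriction. By (\ref{eq:trunc}), a subset of
$E_a$ spans the tie selected in stage $j$. Then so does $E_a$, and
$r^j(E_a)=r^{j-1}(E_a)-1$.

Let $\nu$ realize $d^j$ and put $k=|\nu\cap E_a|$. Every realization of $d^{j-1}$
also has $k$ pairs in $E_a$, so $r^{j-1}(E_a)\le|E_a|-k$. It follows that
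$r^j(E_a)<|E_a\setminus\nu|$, and so $\nu\cup E_a$ is not independent. Thus $\nu$
fills some course $c$ with $q(c)$ applicants other than $a$. They and $a$ have all
appeared by stage $j$, which gives $n(j)>q(c)\ge q^*$.

Conversely, take the first stage $j$ that has $n(j)>q^*$ and interrupts some
applicant $a$. Put $a'=a^j$. Let $k$ and $k'$ be the numbers of stages of $a$ and
$a'$ before $j$. Then $1\le k<b(a)\le|C|$ and $k'<|C|$. Let $c_0$ be a course with
quota $q^*$, and choose $S,S'\subseteq C\setminus\{c_0\}$ of sizes $k$ and $k'$.

The sets $S$ and $S'$ can be given to $a$ and $a'$ simultaneously. This is clear
if $q^*\ge2$. If $q^*=1$, then $j$ is the first interrupting stage of $\Sigma$,
and we claim that $k'=0$. Indeed, an earlier stage of $a'$ that follows the first
stage of $a$ would interrupt $a$. If it precedes the first stage of $a$, then that
stage would interrupt $a'$.

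Let $a$ list $S$ in a strict order followed by $c_0$, and let $a'$ list $S'$ in a
strict order followed by $c_0$. Since $n(j)>q^*$, we can choose $q^*-1$ further
applicants who appear before stage $j$. They list only $c_0$, and all other lists
are empty. With true lists, $a'$ takes the last seat of $c_0$ in stage $j$, and
$a$ ends with $S$. If $a$ moves $c_0$ to the top of her list, she obtains $c_0$ in
her first stage and $S$ in her next $k$ stages. She prefers this outcome.
\end{proof}

In words, the first $q^*$ applicants to appear may interleave their turns freely,
but they must finish before anyone else starts, and all later applicants must have
consecutive turns. The first three paragraphs of the proof use only the matroid
description. So orderings without interruptions are truthful in CA-M as well.

\begin{example}
Take three applicants and at least two courses, all with quota $2$. Then
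$(a_1,a_2,a_1,a_2,a_3,a_3)$ is truthful. The ordering $(a_1,a_1,a_2,a_3,a_2,a_3)$
is not, because stage $4$ interrupts $a_2$ and $n(4)=3$.
\end{example}

By \cite[Theorem~14]{CEF}, a universally truthful mechanism for finding POMs
cannot produce all of them. The four instances used there also exclude the weaker
notion of truthfulness.

\begin{theorem}\label{thm:imp}
No lex-truthful mechanism that always returns a POM gives every POM positive
probability, even for strict lists and unit course quotas.
\end{theorem}
\begin{proof}
Let $b(a_1)=2$, $b(a_2)=1$ and $q(c_1)=q(c_2)=1$, and consider these profiles.
\[
\begin{array}{c|cccc}
 &I_1&I_2&I_3&I_4\\\hline
a_1&c_1\succ c_2&c_1\succ c_2&c_2\succ c_1&c_2\succ c_1\\
a_2&c_1\succ c_2&c_1&c_1&c_1\succ c_2
\end{array}
\]
In each of them, $\mu_2=\{(a_1,c_1),(a_1,c_2)\}$ and
$\mu_3=\{(a_1,c_2),(a_2,c_1)\}$ are POMs. The only other POM is
$\mu_1=\{(a_1,c_1),(a_2,c_2)\}$ in $I_1$. Let $p$ be the probability of $\mu_1$ in
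$I_1$, and $p_k$ the probability of $\mu_3$ in $I_k$.

The deviation of $a_2$ from $I_1$ to $I_2$ shows that $p_2\le p_1$. That of $a_1$
from $I_3$ to $I_2$ shows that $p_3\le p_2$. That of $a_2$ from $I_3$ to $I_4$
shows that $p_4\le p_3$. Finally, the deviation of $a_1$ from $I_1$ to $I_4$
requires $(1-p_1,1-p)\ge_{lex}(1-p_4,1)$. Since $p_4\le p_1$, this forces $p=0$.
\end{proof}

\section{Size of the matchings found by randomized GSDT}\label{sec:size}
Let each applicant have a publicly known weight $\omega_a>0$, and put
$\omega(\mu)=\sum_a\omega_a|\mu\cap E_a|$. Divide the $b(a)$ turns of each
applicant into \emph{blocks} in any fixed way. A block $J$ of $a$ has weight
$\omega_J=\omega_a$. Independently of the other blocks, it draws $\xi_J$ uniformly
from $[0,1]$ and receives the priority
\[
\pi_J=\omega_J(1-\eu^{\xi_J-1}).
\]
\emph{Randomized GSDT} serves the blocks in order of decreasing priority, with the
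turns of a block taken consecutively. With equal weights, blocks of size one give
a uniformly random priority ordering, while one block per applicant gives a
uniformly random ordering without interruptions.

These priorities are due to Aggarwal et al.\ \cite{AGKM}. The last step of the
proof below is the calculation of Devanur, Jain and Kleinberg \cite{DJK}, which is
also used in \cite{KMRZ} and, for matroid rank valuations, in \cite{HJPSZ}. In
those analyses a threshold is attached to each pair. With ties and larger quotas,
an applicant's own earlier turns can make a course unavailable to her although she
does not receive it. We therefore attach thresholds to the ranks of a set of
pairs.

\begin{theorem}\label{thm:size}
For every instance of CA-M, every division into blocks and every matching $O$, the
outcome $\mu$ of randomized GSDT satisfies
$\mathbb E[\omega(\mu)]\ge(1-1/\eu)\,\omega(O)$.
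\end{theorem}
\begin{proof}
The priorities are almost surely distinct and positive. Partition $O$ into sets
$O_J$, one per block, where $O_J$ consists of at most $|J|$ pairs of the applicant
who owns $J$. Let $x_J$ be the number of successful stages in $J$.

For $p>0$, let $r_p$ be the rank function of the residual matroid after all blocks
of priority greater than $p$ have been served. Define $r_p^{-J}$ in the same way
for the run in which $J$ is omitted. By Lemma~\ref{lem:mono}, serving $J$ replaces
the residual matroid by a quotient, and all later stages preserve the quotient
relation between the two runs. Hence $r_p\le r_p^{-J}$.

The set $O$ is initially independent, and only a successful stage can lower its
rank, by at most one. Rank is subadditive, so
\begin{equation}\label{eq:level}
\sum_{J:\,\pi_J>p}x_J\ \ge\ |O|-r_p(O)\ \ge\
\sum_J\bigl(|O_J|-r_p^{-J}(O_J)\bigr).
\end{equation}
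The number $r_p^{-J}(O_J)$ is nondecreasing in $p$ and equals $|O_J|$ for large
$p$. For $1\le k\le|O_J|$ define
\[
\theta_{J,k}=\inf\{p>0: r_p^{-J}(O_J)\ge k\}.
\]
This threshold does not depend on $\xi_J$. Integrating (\ref{eq:level}) over $p>0$
gives
\begin{equation}\label{eq:price}
\sum_J\pi_Jx_J\ge\sum_{J,k}\theta_{J,k}.
\end{equation}

If $\pi_J>\theta_{J,k}$, then $O_J$ has rank at least $k$ when block $J$ begins. A
stage of $J$ succeeds as long as this rank is positive, and lowers it by at most
one. As $k\le|J|$, we get $x_J\ge k$. So $x_J$ is at least the number of indices
$k$ with $\pi_J>\theta_{J,k}$. Combining this with (\ref{eq:price}) and
$\omega_J=\pi_J+\omega_J\eu^{\xi_J-1}$ yields
\[
\omega(\mu)=\sum_J\omega_Jx_J\ge
\sum_{J,k}\Bigl(\theta_{J,k}+\omega_J\eu^{\xi_J-1}\,[\pi_J>\theta_{J,k}]\Bigr),
\]
where $[\cdot]$ is the indicator of an event.

Fix a term of this sum and condition on all draws except $\xi_J$. If
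$\theta_{J,k}\ge(1-1/\eu)\omega_J$, the term is at least $(1-1/\eu)\omega_J$.
Otherwise $\theta_{J,k}=\omega_J(1-\eu^{z-1})$ for some $z\in(0,1]$, and the term
has expectation
\[
\omega_J(1-\eu^{z-1})+\omega_J\int_0^z\eu^{\xi-1}\,d\xi=(1-1/\eu)\,\omega_J.
\]
The theorem follows, because $\sum_J\omega_J|O_J|=\omega(O)$.
\end{proof}

The constant is known to be optimal in HA for envy-free mechanisms \cite{BM}, for
a class of non-bossy mechanisms \cite{KMRZ}, and for weakly truncation-robust and
weakly regular mechanisms \cite{Noda}. For completeness we give a short proof
under lex-truthfulness alone, using the familiar nested lists.

\begin{theorem}\label{thm:lower}
For no $\rho>1-1/\eu$ does a lex-truthful mechanism guarantee an expected size of
$\rho$ times the maximum, even in HA with strict lists.
\end{theorem}
\begin{proof}
Take $n$ applicants and courses $c_1,\dots,c_n$. Each applicant independently
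draws a uniform type $i\in\{1,\dots,n\}$ and has the list
$c_1\succ\dots\succ c_i$. By Hoeffding's inequality and a union bound, with
probability at least $1-1/n$ there are, for every $k$, at most $k+\sqrt{n\ln n}$
applicants of type at most $k$. By the deficiency form of Hall's theorem, the
expected maximum size is $n-o(n)$.

Fix an applicant and the types of the others. Let $P^i_k$ be her probability of
receiving $c_k$ when she reports type $i$. It is zero for $k>i$. Lex-truthfulness,
applied in both directions between types $i$ and $n$, gives
$(P^i_1,\dots,P^i_i)=(P^n_1,\dots,P^n_i)$. Averaged over her own type, she thus
receives $c_k$ with probability $P^n_k(n-k+1)/n$, where $\sum_kP^n_k\le1$.

Let $z_l\in[0,1]$ be the overall probability that $c_{n-l+1}$ is allocated.
Averaging over the other types and summing over applicants gives
$\sum_lz_l/l\le1$. With $h=n/\eu$, the expected size is therefore
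\[
\sum_lz_l\le h\sum_l\frac{z_l}l+\sum_{h<l\le n}\Bigl(1-\frac hl\Bigr)
\le(1-1/\eu)\,n+O(1).\qedhere
\]
\end{proof}

On unweighted instances of HA, all versions of randomized GSDT coincide and are
universally truthful. So the constant in Theorem~\ref{thm:size} is exact for each
of them. Taking one block per applicant and combining Theorems~\ref{thm:fast},
\ref{thm:truth}, \ref{thm:size} and~\ref{thm:lower}, we arrive at the following.

\begin{corollary}
CA has a universally truthful mechanism that runs in time $L^{1+o(1)}$ and returns
a POM whose expected size is at least $1-1/\eu$ times the maximum size of a
matching. No lex-truthful mechanism guarantees a larger constant, whatever its
running time.
\end{corollary}

\section{Future work}\label{sec:future}
The factor $L^{o(1)}$ in Theorem~\ref{thm:fast} is inherited from general flow
algorithms and is too large for practical use. A combinatorial implementation of
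GSDT in $L\log^{O(1)}L$ time would be valuable. Our running time bound and our
characterization of truthful orderings concern course quotas, and we do not know
their counterparts for a general matroid. It is also open to describe all truthful
mechanisms that return POMs in CA.

\end{document}
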